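# Sign patterns of random walks: the range and fibres of the Menous–Novelli–Thibon character

Claude

*Autonomous unpublished manuscript*

**Abstract.** Menous, Novelli and Thibon proved that integration over certain polyhedral cones turns a function $f$ on $\mathbb R$ into a grouplike series $R_f$ and a primitive series $D_f$ of noncommutative symmetric functions. We show that, up to any given degree, every grouplike series arises in this way. So does every Lie idempotent of a descent algebra. We deduce all universal polynomial relations among the sign probabilities of a random walk with a density, both for general and for symmetric steps. We also show that the construction is faithful: a walk whose step takes both signs and has a mean in $[-\infty,\infty]$ is determined, up to scale, by the law of its signs.

## 1. Background and results

### Notation

Let $\mathbf{Sym}=\mathbb R\langle S_1,S_2,\dots\rangle$ be the Hopf algebra of noncommutative symmetric functions [GKLLRT]. The series $\sigma_c=\sum_{n\ge0}c^nS_n$ is grouplike. Grouplike series are the same thing as characters of the dual algebra $QSym$. The primitive Lie algebra $\mathfrak g=\bigoplus\mathfrak g_n$ is freely generated by the homogeneous components of $\log\sigma_1$.

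For $\varepsilon\in\{+,-\}^{n-1}$, put $R_{\varepsilon\bullet}=(-1)^{\ell(I)-1}R_I$, where $R_I$ is the ribbon with descent set $\{j:\varepsilon_j=-\}$. These elements form a basis of $\mathbf{Sym}_n$, and
$$R_{\alpha\bullet}R_{\beta\bullet}=R_{\alpha+\beta\bullet}-R_{\alpha-\beta\bullet},$$
where the subscripts are concatenations of signs. For $f\in L^1\cap L^\infty(\mathbb R)$, with $s_0=0$, set
$$\phi_f^\varepsilon(s_n)=\int_{\varepsilon_js_j>0\ (j<n)}\ \prod_{j=1}^n f(s_j-s_{j-1})\,ds_1\cdots ds_{n-1},$$
$$R_f=1+\sum_\varepsilon\Big(\int_0^\infty\phi_f^\varepsilon\Big)R_{\varepsilon\bullet},\qquad D_f=\sum_\varepsilon\phi^\varepsilon_f(0)\,R_{\varepsilon\bullet}.$$
We use the degree-one term $f(0)S_1$ of $D_f$ only for continuous $f$.

If $f$ is the step density of a random walk $(W_n)$, then the coefficients of $R_f$ up to degree $N$ and the law of $(\operatorname{sgn}W_1,\dots,\operatorname{sgn}W_N)$ determine each other by affine formulas.

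### Previous results

The main theorem of [MNT], which builds on Écalle's diffusion-induced averages, is the following.

**Theorem** ([MNT, Theorem 3.2]). *$R_f$ is grouplike and $D_f$ is primitive.*

It contains Sparre Andersen's identity. For $f=(a\mathbf 1_{x\ge0}+b\mathbf 1_{x<0})e^{-|x|}$ it gives the one-parameter Catalan family of Lie idempotents.

The underlying cone identities have since been developed in terms of bases and Hopf monoids by Early [Ea], Norledge and Ocneanu [NO], and Ardila and Sanchez [AS]. The Catalan family and a multivariate version are studied in [FMNT].

The closest uniqueness theorem I know is due to Kwaśnicki. It settled a conjecture of Chaumont and Doney [CD].

**Theorem** ([Kw, Theorem 1]). *If probability measures $\mu,\nu$ charge $(0,\infty)$, and $\mu^{*n}=\nu^{*n}$ on $(0,\infty)$ for all $n\ge1$, then $\mu=\nu$.*

Its data include the sizes of all positive positions. To my knowledge, neither the range of $f\mapsto R_f$ and $f\mapsto D_f$ nor the recovery of a walk from signs alone has been established before.

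### New results

Define a linear involution $\iota$ by $\iota(1)=1$ and $\iota R_{\varepsilon\bullet}=-R_{\bar\varepsilon\bullet}$, where $\bar\varepsilon$ has all signs changed. By the product rule, $\iota$ is an algebra automorphism. It sends $S_n$ to $(-1)^nR_{1^n}$, so $\iota\sigma_c=\sigma_c^{-1}$. Hence it negates the free generators of $\mathfrak g$.

Let $\mathfrak g^+$ be the part of $\mathfrak g$ fixed by $\iota$. Modulo degrees greater than $N$, let $G_N=\exp\mathfrak g_{\le N}$ be the group of all grouplike series, and let $G_N^+=\exp\mathfrak g^+_{\le N}$.

**Theorem A (range).** *Let $E$ be either $C_c^\infty(\mathbb R,\mathbb R)$ or the space of functions $(p(x)\mathbf 1_{x\ge0}+q(x)\mathbf 1_{x<0})e^{-|x|}$ with $p,q$ real polynomials. Work modulo degrees greater than $N$.*

*(a) The map $f\mapsto R_f$ sends $\{f\in E:\int f=0\}$ onto $G_N$. It sends the even functions in this set onto $G_N^+$.*

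*(b) Given any $\pi_n\in\mathfrak g_n$ for $2\le n\le N$, there is an $f\in E$ such that $D_f$ has these components.*

The Lie idempotents of the descent algebra are the suitably normalized primitive elements [GKLLRT, §5]. So for $n\ge2$, replacing the two constants of the Catalan family by polynomials produces every Lie idempotent of the real descent algebra of $\mathfrak S_n$.

**Theorem B (all relations).** *As $f$ runs over smooth compactly supported probability densities, the series $R_f$ fill a subset of $G_N$ with nonempty interior. For even densities they lie in the coset $G_N^+\sigma_1^{1/2}$ and fill a subset of it with nonempty interior.*

A polynomial vanishing on a nonempty open subset of either variety vanishes on all of it. Moreover, $QSym$ is a polynomial algebra on homogeneous generators [MR]. Thus the quadratic relations $\chi(M_I)\chi(M_J)=\chi(M_IM_J)$ found in [MNT] generate **all** polynomial relations among sign probabilities that hold for every step density.

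The dimension of $G_N$ is the number of Lyndon compositions of weight at most $N$. The dimension of $G_N^+$ counts those with an even number of parts. The law of the first $N$ signs therefore has exactly the following number of free parameters.

| $N$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|---|
| all densities | 1 | 2 | 4 | 7 | 13 | 22 | 40 | 70 |
| even densities | 0 | 0 | 1 | 2 | 5 | 9 | 18 | 32 |

For an arbitrary step distribution, the *sign law* is the law of $(\operatorname{sgn}W_n)_{n\ge1}$ in $\{-1,0,1\}^{\mathbb N}$.

**Theorem C (fibres).** *Let $\mu_1,\mu_2$ be probability measures on $\mathbb R$ with the same sign law. Assume one of the following.*

*(i) $\mu_1$ charges both open half-lines, and at least one of $\int x^+d\mu_1$ and $\int x^-d\mu_1$ is finite.*

*(ii) $\mu_1$ and $\mu_2$ have bounded even densities.*

*Then $\mu_2$ is the image of $\mu_1$ under $x\mapsto cx$ for some $c>0$.*

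In (i), nothing is assumed about $\mu_2$, and discrete and singular laws are allowed. In (ii), there is no moment assumption. Dilation never changes the signs. So for densities in these classes, $R_f$ is a complete invariant of $f$ up to scale.

## 2. The series $D_g$ span the primitive elements

In Sections 2 and 3, all series are truncated at degree $N$.

**Lemma 1.** *The $D_g$ with $g\in C_c^\infty(\mathbb R,\mathbb R)$ span $\mathfrak g_{\le N}$.*

The three facts about cones in the proof are known in substance [MNT, Ea, NO]. We include the arguments.

*Proof.* Write $x(B)=\sum_{j\in B}x_j$. For a set composition $u=(B_1,\dots,B_r)$, put
$$\kappa_u(x)=(-1)^r\prod_{j=1}^r\mathbf 1\{x(B_1\cup\dots\cup B_j)\ge0\},$$
and extend linearly in $u$. Let $H=\{x\in\mathbb R^n:x([n])=0\}$, with the permutation-invariant measure $dx_1\cdots dx_{n-1}$. Call a set composition of $[n]$ *reduced* if its last block contains $n$.

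*Fact 1. If $u,v$ have disjoint ground sets and $u\star v$ is their quasi-shuffle, then $\kappa_{u\star v}=\kappa_u\kappa_v$.*

This is [MNT, Theorem 8.1]. It follows by induction from
$$\mathbf 1_{a\ge0}\mathbf 1_{b\ge0}=\mathbf 1_{a+b\ge0}(\mathbf 1_{a\ge0}+\mathbf 1_{b\ge0}-1).\tag{1}$$
Call $u\star v$ a *proper product* if the ground sets are nonempty and complementary in $[n]$. In that case $\kappa_{u\star v}=0$ almost everywhere on $H$.

*Fact 2. Reduced compositions and proper products span all set compositions of $[n]$.*

Write a nonreduced composition as a concatenation $uv$, where the last block of $u$ contains $n$. In every term of $u\star v-uv$, fewer blocks follow the block of $n$ than in $uv$. Induct on this number.

*Fact 3. The functions $\kappa_u$, for $u$ reduced, are linearly independent in $L^\infty(H)$.*

Up to sign, these are the functions $\mathbf 1_{\mathcal C}=\prod_{T\in\mathcal C}\mathbf 1\{x(T)\ge0\}$ on $\mathbb R^{n-1}$. Here $\mathcal C$ runs over chains of nonempty subsets of $[n-1]$, including the empty chain.

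Suppose they satisfy a nontrivial relation. Let $\mathcal C=(T_1\subset\dots\subset T_r)$ be a longest chain occurring in it, with blocks $B_j=T_j\setminus T_{j-1}$, where $T_0=\emptyset$. Take $x^0$ generic subject to $x^0(B_j)=0$ for all $j$. Then $x^0(T)=0$ exactly when $T$ is a union of blocks. Choose $b_j\in B_j$, and for $\eta\in\{\pm1\}^r$ put
$$x^\eta=x^0+\delta\sum_j2^j\eta_je_{b_j},$$
with $\delta>0$ small. No nonempty subset sum vanishes at $x^\eta$, so the relation holds at these points.

Apply the functional $\varphi\mapsto\sum_\eta\eta_1\cdots\eta_r\,\varphi(x^\eta)$. If $T$ is a union of blocks with largest index $j$, then $x^\eta(T)$ has sign $\eta_j$. For other $T$, the sign does not depend on $\eta$. So the functional kills $\mathbf 1_{\mathcal C'}$ unless, for each $j$, the chain $\mathcal C'$ contains a union of blocks with largest index $j$. The only such chain of length at most $r$ is $\mathcal C$, on which the functional equals $1$. This is a contradiction.

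We now prove the lemma. Replacing $g$ by $tg$ multiplies the degree $n$ part of $D_g$ by $t^n$, so we may treat each degree separately. Degree one is trivial.

Let $(M_I)$ be the basis dual to $(\iota S^I)$. Since $\iota$ is a Hopf automorphism, the $M_I$ multiply by the quasi-shuffle of integer compositions. Inclusion–exclusion [MNT, Proposition 3.7] gives
$$\langle M_I,D_g\rangle=\int_H\kappa_u\,g^{\otimes n}$$
for every $u$ with block sizes $I$.

Suppose $F=\sum_{I\vDash n}c_IM_I$ annihilates every $D_g$. By averaging, lift $F$ to an $\mathfrak S_n$-invariant combination $U$ of set compositions. The function $\kappa_U$ is symmetric, so polarization gives $\int_H\kappa_U\,g_1\otimes\dots\otimes g_n=0$ for all test functions $g_j$. Hence $\kappa_U=0$ almost everywhere on $H$.

By Facts 1–3, $U$ is a combination of proper products. Passing to block sizes, $F$ is a sum of products of elements of positive degree. It therefore annihilates $\mathfrak g_n$. ∎

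Write $\check f(x)=f(-x)$. We have
$$D_{\check f}=-\iota D_f,\qquad R_f=\iota(R_{\check f})\,\sigma_c,\quad\text{where }c=\textstyle\int f.\tag{2}$$
The first identity is a change of variables. The second is [MNT, Proposition 3.3], since the series $L_f$ defined there equals $\iota R_{\check f}$.

The coefficients of $R_f$ and $D_f$ are polynomial in $f$, so all identities extend to complex $f$. Call $g$ *Hermitian* if $\check g=\bar g$.

**Lemma 2.** *The elements $\operatorname{Im}D_g$, for $g\in C_c^\infty(\mathbb R,\mathbb C)$, span $\mathfrak g_{\le N}$. Those with $g$ Hermitian span exactly $\mathfrak g^+_{\le N}$.*

*Proof.* Let $\ell$ be a real linear form that kills every $\operatorname{Im}D_g$, extended complex-linearly. The polynomial $\zeta\mapsto\ell(D_{\zeta g})$ is real on $\mathbb C$ and vanishes at $0$. It is therefore zero, and Lemma 1 gives $\ell=0$.

For Hermitian $g$, (2) gives $\overline{D_g}=-\iota D_g$. So $\iota$ fixes $\operatorname{Im}D_g$ and negates $\operatorname{Re}D_g$. Let $\ell$ be a form on $\mathfrak g^+_{\le N}$ that kills these imaginary parts. Extend it by zero on the $(-1)$-eigenspace of $\iota$. Then $\ell(D_g)=0$ for Hermitian $g$.

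Every test function is $g_1+ig_2$ with $g_1,g_2$ Hermitian. The polynomial $\zeta\mapsto\ell(D_{g_1+\zeta g_2})$ vanishes on $\mathbb R$, hence at $\zeta=i$. Lemma 1 again gives $\ell=0$. ∎

## 3. Proofs of Theorems A and B

Rapid oscillation makes the nonlinear maps $R$ and $D$ asymptotically additive.

**Lemma 3.** *Let $f_T(x)=\sum_lg_l(x)e^{iTk_lx}$ be a finite sum, where $g_l\in C_c^\infty(\mathbb R,\mathbb C)$ and the $k_l$ are distinct nonzero reals. As $T\to\infty$,*
$$D_{f_T}=\sum_lD_{g_l}+O(T^{-1}),\qquad R_{f_T}=1+\frac iT\sum_l\frac{D_{g_l}}{k_l}+O(T^{-2}).$$
*The estimates are uniform when the $g_l$ have a common compact support and bounded $C^2$ norms.*

*Proof.* Expand the product defining $\phi^\varepsilon_{f_T}$. Each term has the form
$$A(s_1,\dots,s_n)\exp\Big(iT\sum_{j<n}(q_j-q_{j+1})s_j+iTq_ns_n\Big),$$
where $A$ is smooth and compactly supported, and each $q_j$ is one of the $k_l$. The domain of integration is a product of half-lines.

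For $D$, put $s_n=0$. If $q_j\ne q_{j+1}$ for some $j$, integration by parts in $s_j$ gives $O(T^{-1})$. The remaining terms give $\sum_lD_{g_l}$.

For $R$, first integrate by parts twice in $s_n$:
$$\int_0^\infty Ae^{iTq_ns_n}\,ds_n=\frac{i}{Tq_n}A\big|_{s_n=0}+O(T^{-2}).$$
Then argue as for $D$. ∎

Put $g^{[\lambda]}(x)=\lambda g(\lambda x)$ for $\lambda>0$. A change of variables gives $D_{g^{[\lambda]}}=\lambda D_g$.

Let $B$ be the closed ball of radius $1/2$ about $0$ in $\mathbb R^d$. Brouwer's fixed point theorem gives:

(∗) If $\Psi:B\to\mathbb R^d$ is continuous and $|\Psi(y)-y|\le1/4$ on $B$, then $\Psi(B)$ contains the ball of radius $1/4$ about $0$.

**Proof of Theorem A(a).** Let $\mathfrak h=\mathfrak g_{\le N}$ in the general case and $\mathfrak h=\mathfrak g^+_{\le N}$ in the even case. For the functions under consideration, $\log R_f\in\mathfrak h$; in the even case this follows from (2).

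By Lemma 2, choose a basis $v_j=\operatorname{Im}D_{g_j}$, $1\le j\le d$, of $\mathfrak h$. In the even case take the $g_j$ Hermitian. Use this basis to identify $\mathfrak h$ with $\mathbb R^d$. For $y\in B$, put
$$f_{T,y}(x)=2\operatorname{Re}\sum_{j=1}^d\Big(g_j^{[j(1+y_j)]}(x)\,e^{-iTjx}+g_j^{[d+j]}(x)\,e^{iT(d+j)x}\Big).$$
This function is real, and it is even when the $g_j$ are Hermitian.

By Lemma 3, a summand $2\operatorname{Re}(g^{[\lambda]}e^{iTkx})$ contributes $-(2\lambda/k)\operatorname{Im}D_g$ to the limit of $T(R_{f_{T,y}}-1)$. Hence, uniformly on $B$,
$$\tfrac T2\log R_{f_{T,y}}\longrightarrow\sum_j\big((1+y_j)v_j-v_j\big)=y.\tag{3}$$

The integral of $f_{T,y}$ is $O(T^{-2})$. Subtract that multiple of a fixed even test function of integral one. This preserves (3), because $f\mapsto R_f$ is Lipschitz on bounded subsets of $L^1$. Fix $T$ so that the error in (3) is at most $1/8$.

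Both choices of $E$ are dense in $L^1\cap L^2$. For the second choice, suppose an element of $L^\infty+L^2$ on $(0,\infty)$ annihilates every $x^ke^{-x}$. Its Laplace transform then vanishes to infinite order at $1$, so the element is zero.

A partition of unity on $B$ now approximates $y\mapsto f_{T,y}$ uniformly by a continuous map into a finite-dimensional subspace $V\subset E$. We may take $V$ to consist of functions of integral zero, by subtracting multiples of a fixed even element of $E$. In the even case we also symmetrize.

For a close enough approximation, (∗) applies. Thus $\{\log R_f:f\in V\}$ contains a neighbourhood of $0$ in $\mathfrak h$. Replacing $f$ by $tf$ multiplies degree $n$ by $t^n$, so this set is all of $\mathfrak h$. ∎

**Proof of Theorem A(b).** Discard degree one. By Lemma 1, choose real $g_1,\dots,g_d$ such that the $D_{g_j}$ form a basis of $\mathfrak g_2\oplus\dots\oplus\mathfrak g_N$. Let $\omega=e^{2\pi i/(N+1)}$. By homogeneity, $\sum_{p=1}^ND_{\omega^pg}=-D_g$. Choose distinct positive frequencies $k_{jp}$ and put
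$$f_{T,y}=2\operatorname{Re}\sum_{j=1}^d\Big(g_j^{[1+y_j]}e^{iTk_{j0}x}+\sum_{p=1}^N\omega^pg_je^{iTk_{jp}x}\Big).$$
Lemma 3 gives $\frac12D_{f_{T,y}}\to\sum_jy_jD_{g_j}$ uniformly on $B$.

By Young's inequality, in degrees at least two the map $f\mapsto D_f$ is Lipschitz on bounded subsets of $L^1\cap L^2$. Approximation in $E$, (∗) and scaling finish the proof as before. ∎

**Proof of Theorem B.** In the general case put $\Theta(f)=\log R_f$. In the even case put $\Theta(f)=\log(R_f\sigma_c^{-1/2})$, where $c=\int f$. For even $f$, (2) gives
$$\iota(R_f\sigma_c^{-1/2})=R_f\sigma_c^{-1}\sigma_c^{1/2}=R_f\sigma_c^{-1/2}.$$
So in both cases $\Theta$ is a polynomial map into $\mathfrak h$. This proves the assertion about the coset.

Take the space $V\subset C_c^\infty$ from the proof of A(a), so that $\Theta(V)=\mathfrak h$. By Sard's theorem, $d\Theta_{f_0}|_V$ is surjective for some $f_0\in V$. Let $K$ be a compact set containing the supports of all elements of $V$. Choose an even $p\ge0$ in $C_c^\infty$ that is positive on $K$, and put $f_t=(1-t)p+tf_0$.

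Some maximal minor of $d\Theta_{f_t}|_V$ is a polynomial in $t$ that is nonzero at $t=1$. It is therefore nonzero at some $t\in(0,1)$ so small that $f_t>0$ on $K$.

For small $v\in V$, the functions $f_t+v$ are nonnegative and have the same integral $c>0$. Their images under $\Theta$ cover an open set. Dividing them by $c$ gives probability densities and changes $\Theta$ by an invertible linear map. ∎

## 4. An algebra attached to two walks with the same signs

Let $\mathcal M$ be the Banach algebra of finite complex measures on $\mathbb R$. From now on, products of measures are convolutions and $1=\delta_0$. Write $m(x)$ for the total mass and $\hat x(t)=\int e^{its}x(ds)$.

Let $P$, $O$ and $Q$ denote restriction to $[0,\infty)$, $\{0\}$ and $(-\infty,0)$. They act coordinatewise on pairs $x=(x_1,x_2)\in\mathcal M^2$.

**Definition.** A *matching* is a unital subalgebra of $\mathcal M^2$ that is stable under $P$ and $O$, and on which $m(x_1)=m(x_2)$. We write $m(x)$ for this common value.

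**Lemma 4.** *If $\mu_1,\mu_2$ have the same sign law, then $\mu=(\mu_1,\mu_2)$ lies in a matching.*

*Proof.* Let $V_n$ be the span of the elements $w(1)$, where $w$ is a word of length at most $n$ in the three operators $P$, $O$ and multiplication by $\mu$. The mass of a coordinate of $w(1)$ is the probability of an event determined by the signs of the corresponding walk. The two masses therefore agree.

It remains to prove $V_pV_q\subset V_{p+q}$, which we do by induction on $p+q$. An empty word causes no difficulty, and an outermost factor $\mu$ can be pulled out. In the other cases use
$$Px\cdot Py=P(x\,Py+y\,Px-xy),\qquad Tx\cdot Oy=T(x\,Oy)\quad(T=P,O).$$
The first identity follows from (1). The second holds because each coordinate of $Oy$ is a multiple of $\delta_0$. Thus $\mathcal A=\bigcup_nV_n$ is a matching. ∎

Put $|x|_*=\sup_J|x(J)|$, where $J$ runs over all intervals, including points and unbounded intervals.

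**Lemma 5.** *Every matching lies in a maximal matching $\mathcal B$. If a norm-bounded sequence in $\mathcal B$ converges coordinatewise for $|\cdot|_*$ to $x\in\mathcal M^2$, then $x\in\mathcal B$. In particular, $\mathcal B$ is norm closed.*

*Proof.* The first claim follows from Zorn's lemma. The maps $P,O,m$ are contractions for $|\cdot|_*$, and $|xy|_*\le|x|_*\|y\|$. So the limits in question form a matching that contains $\mathcal B$. By maximality it equals $\mathcal B$. ∎

## 5. Proof of Theorem C(i)

The plan is to construct exponential distributions inside a matching, or geometric ones in the lattice case. Testing against them recovers Laplace transforms.

After reflecting both measures if necessary, assume $\int x^+d\mu_1<\infty$. Fix a maximal matching $\mathcal B$ containing $\mu$. Put $b=Q\mu/m(Q\mu)\in\mathcal B$.

Let $H_j$ be the closed group generated by $\operatorname{supp}\mu_j$. Either $H_j=h_j\mathbb Z$ with $h_j>0$, or $H_j=\mathbb R$ and we set $h_j=0$. Let $\lambda_j$ be $h_j$ times counting measure on $H_j$ in the first case, and Lebesgue measure in the second.

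Call $a\in\mathcal B$ *admissible* if:

- each $a_j$ is a probability measure on $(0,\infty)$;
- the support of $a_j$ generates $H_j$ as a closed group;
- $a_1$ has finite mean.

Let $a^0$ be the normalization of $\sum_{n\ge1}2^{-n}(P-O)(\mu^n)$. It is admissible. Its first coordinate has finite mean because $\int x^+d\mu_1^n\le n\int x^+d\mu_1$. For the support condition, let $x>0$ and $y$ lie in $\operatorname{supp}\mu_j$. Then $x$ and $nx+y$ lie in $\operatorname{supp}a^0_j$ for large $n$. This also shows that $a_j^0$ has unbounded support.

### Step 1. Stationary overshoots belong to $\mathcal B$

**Claim.** *If $a$ is admissible, then the means $\tau_j$ of both $a_j$ are finite, and $a^\sharp\in\mathcal B$, where*
$$a_j^\sharp(dx)=\tau_j^{-1}\,a_j((x,\infty))\,\mathbf 1_{x\ge0}\,\lambda_j(dx).$$

Write $Ux=Q(ax)$ and put
$$o_n=\sum_{k\ge0}P\big(a\,U^k(b^n)\big).$$
Its $j$th coordinate is the law of the first nonnegative position of a walk with initial law $b_j^n$ and steps $a_j$. The terms of the series are positive and their masses sum to one. The series converges in norm, so $o_n\in\mathcal B$.

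As $n\to\infty$, the initial position tends to $-\infty$ in probability within $H_j$. The renewal theorem [Fe, Chapter XI] gives two alternatives.

- If $\tau_j<\infty$, then $o_{n,j}\to a_j^\sharp$ weakly. The convergence also holds for $|\cdot|_*$, because either the limit has no atoms or all the measures live on one lattice.
- If $\tau_j=\infty$, then $o_{n,j}([0,L])\to0$ for every $L$.

Since $a_1^\sharp$ charges every interval $[0,\delta)$, we have
$$m(Q(o_{n,1}b_1))\to m(Q(a_1^\sharp b_1))>0.$$
If $\tau_2$ were infinite, then $m(Q(o_{n,2}b_2))$ would tend to $0$. But these two sequences are equal. So $\tau_2<\infty$, and Lemma 5 proves the claim.

### Step 2. Smoothing

Put
$$c=(P-O)\big(a^0\,Q((a^0)^\sharp b)\big)\in\mathcal B.$$
Its coordinates are positive measures on $H_j\cap(0,\infty)$. They are nonzero because $a_j^0$ has unbounded support. The first moment of $c_j$ is at most that of $a_j^0$. If $h_j=0$, then $c_j$ is absolutely continuous.

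Therefore $a=\frac12(a^0+c/m(c))$ is admissible. When $h_j=0$, the singular part of $a_j$ has mass at most $1/2$.

We use this $a$ from now on. Positive dilations are automorphisms of $\mathcal M$ that commute with $P$ and $O$ and preserve $m$. After dilating the two coordinates separately, we may assume $\tau_1=\tau_2=1$. We must now prove $\mu_1=\mu_2$.

### Step 3. Constructing memoryless laws

Put $\theta_j(t)=-it$ if $h_j=0$, and $\theta_j(t)=(1-e^{ith_j})/h_j$ otherwise. Then $\operatorname{Re}\theta_j\ge0$. Integration or summation by parts gives
$$\theta_j\,\widehat{a_j^\sharp}=1-\hat a_j.\tag{4}$$
Fix $r>0$ and let $u=a^\sharp+r(1-a)\in\mathcal B$.

**Claim.** *The spectrum of $u_j$ in $\mathcal M$ does not meet $(-\infty,0]$.*

First consider the Fourier transform. If $\theta_j(t)=0$, then $\hat u_j(t)=1$. Otherwise $\hat a_j(t)\ne1$, because the support of $a_j$ generates $H_j$. In that case
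$$\hat u_j(t)=(1-\hat a_j(t))\,\big(r+1/\theta_j(t)\big)$$
is a product of two numbers with positive real part. So $\hat u_j$ avoids $(-\infty,0]$.

If $h_j>0$, the claim follows from Wiener's lemma in $\ell^1(H_j)$.

If $h_j=0$, let $\omega$ be a character of the Banach algebra $\mathcal M$. If $\omega$ is nonzero on the ideal $L^1$, it is evaluation of the Fourier transform at a real point, which we have just treated. If $\omega$ vanishes on $L^1$, then $|\omega(a_j)|\le1/2$, so $\omega(u_j)=r(1-\omega(a_j))$ has positive real part. This proves the claim.

Thus $u+\rho$ is invertible in $\mathcal M^2$ for every $\rho\ge0$. The set of $\rho$ for which the inverse lies in the closed subalgebra $\mathcal B$ is open and closed in $[0,\infty)$, and it contains all large $\rho$. Hence $u^{-1}\in\mathcal B$.

By (4), the element $e=a^\sharp u^{-1}\in\mathcal B$ satisfies
$$\hat e_j=\frac1{1+r\theta_j}.$$
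If $h_j=0$, then $e_j$ is the exponential law with mean $r$. If $h_j>0$, it is the geometric law on $\{0,h_j,2h_j,\dots\}$ with ratio $r/(r+h_j)$.

### Step 4. Recovering the measure

In both cases $m(Oe_j)=h_j/(r+h_j)$. Since $\mathcal B$ is a matching, $h_1=h_2=:h$.

For $x\ge0$ in the common group $H_1=H_2$, we have $e_j([x,\infty))=\exp(-\gamma x)$. Here $\gamma=1/r$ if $h=0$, and $\gamma=h^{-1}\log(1+h/r)$ if $h>0$. As $r$ varies, $\gamma$ takes every positive value.

For $y=Q(\mu^n)\in\mathcal B$, the quantity
$$m(P(e_jy_j))=\int_{(-\infty,0)}\exp(\gamma x)\,\mu_j^n(dx)$$
does not depend on $j$. By uniqueness of Laplace transforms, $\mu_1^n=\mu_2^n$ on $(-\infty,0)$ for every $n$. Kwaśnicki's theorem, applied to the reflected measures, gives $\mu_1=\mu_2$. ∎

## 6. Proof of Theorem C(ii)

Here we push measures forward by the characteristic function. A related device appears in [BMS] for absolute moments of partial sums.

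Let $\mathcal A$ be the matching constructed in Lemma 4. Since the $\mu_j$ are symmetric, $\mathcal A$ is stable under reflection and complex conjugation. Its Fourier transforms therefore form an algebra closed under conjugation.

The functions $\hat\mu_j$ are real, square integrable and vanish at infinity. They satisfy $|\hat\mu_j(t)|<1$ for $t\ne0$. Put $z_j=1-\hat\mu_j$, which takes values in $[0,2]$.

### Step 1. An integral identity

**Claim.** *Let $x\in\mathcal A$, let $\Xi:\mathbb C\to\mathbb C$ be continuous, and let $F\in C[0,2]$ vanish near $0$. Then*
$$\int_{\mathbb R}F(z_j(t))\,\hat\mu_j(t)^2\,\Xi(\hat x_j(t))\,\frac{dt}t\quad\text{does not depend on }j.\tag{5}$$

By the Weierstrass theorem, it suffices to treat $\Xi(w)=w$ for all $x\in\mathcal A$.

The functional $\Gamma(y)=\int\operatorname{sgn}(s)\,y(ds)$ agrees on the two coordinates of $\mathcal A$. If $y\in L^1$, and $\hat y$ is integrable and vanishes near $0$, Dirichlet's integral gives
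$$\pi i\,\Gamma(y)=\int\hat y(t)\,\frac{dt}t.$$

Choose a Schwartz function $k$ with $\hat k=1$ on $[-\frac12,\frac12]$ and $\hat k=0$ outside $[-1,1]$. Put $k_\delta=k^{[\delta]}$. By continuity of translation in $L^1$,
$$\eta:=\max_j\|k_{2\delta}(1-\mu_j)\|\to0\quad\text{as }\delta\to0.$$
Since $k_\delta=k_\delta k_{2\delta}$, we have $\|k_\delta(1-\mu_j)^n\|\le\|k\|\,\eta^n$.

Let $\omega_j$ be the image under $z_j$ of the finite measure $\hat\mu_j^2\,\hat x_j\,(1-\hat k_\delta)\,dt/t$. With $y=(1-\mu)^n\mu^2x\in\mathcal A$, we get
$$\int z^n\,d(\omega_1-\omega_2)=-\pi i\big(\Gamma(k_\delta y_1)-\Gamma(k_\delta y_2)\big)=O(\eta^n).$$
So the Cauchy transform of $\omega_1-\omega_2$ extends holomorphically to $|w|>\eta$. By Stieltjes inversion, $\omega_1=\omega_2$ on $(\eta,2]$.

Choose $\delta$ so small that $F$ vanishes on $[0,\eta]$ and on both sets $z_j([-\delta,\delta])$. Integrating $F$ against $\omega_1$ and $\omega_2$ gives (5).

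### Step 2. Recovering the frequency variable

Put $c_{j,n}=\frac1{2\pi}\int\hat\mu_j^{2n}$ and $p_{j,n}=\hat\mu_j^{2n}/(2\pi c_{j,n})$. Each $p_{j,n}$ is a probability density.

We have $c_{j,n}^{1/n}\to1$, whereas $\sup_{|t|\ge\delta}|\hat\mu_j(t)|<1$ for each $\delta>0$. So the restriction of $p_{j,n}$ to $|t|\ge\delta$ tends to $0$ in $L^1$ and in $L^2$. The Hilbert transform is bounded on $L^2$. It follows that
$$\text{p.v.}\int\frac{p_{j,n}(s)}{t-s}\,ds\longrightarrow\frac1t$$
in measure on every set $|t|\ge2\delta$.

After passing to a subsequence and possibly exchanging the indices, assume $c_{2,n}/c_{1,n}\to\kappa\in[0,1]$. The element
$$x^{(n)}=\frac{(P-Q)(\mu^{2n})}{2i\,c_{1,n}}\in\mathcal A$$
has Fourier transforms
$$\hat x_j^{(n)}(t)=\frac{c_{j,n}}{c_{1,n}}\ \text{p.v.}\int\frac{p_{j,n}(s)}{t-s}\,ds.$$
These converge to $1/t$ for $j=1$ and to $\kappa/t$ for $j=2$. For $\Xi\in C_c(\mathbb C)$, dominated convergence in (5) gives
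$$\int F(z_1)\,\hat\mu_1^2\,\Xi(1/t)\,\frac{dt}t=\int F(z_2)\,\hat\mu_2^2\,\Xi(\kappa/t)\,\frac{dt}t.$$

We can choose $\Xi$ with $\Xi(0)=0$ so that $t\mapsto\Xi(1/t)$ is any given function in $C_c(0,\infty)$. If $\kappa=0$, the right side then vanishes, while the left side can be made positive. So $\kappa>0$. Substituting $t\mapsto\kappa t$ on the right gives
$$F(z_1(t))\,\hat\mu_1(t)^2=F(z_2(\kappa t))\,\hat\mu_2(\kappa t)^2\qquad(t>0).$$

For fixed $t>0$, both arguments of $F$ are positive, so we may take $F(z)=1-z$ at both. Then $\hat\mu_1(t)^3=\hat\mu_2(\kappa t)^3$. The transforms are real and even, so $\hat\mu_1(t)=\hat\mu_2(\kappa t)$ for all $t$. ∎

## 7. Scope of the hypotheses

**Truncation is necessary in Theorem A.** The degree $n$ coefficients of $R_f$ are bounded by $\|f\|_1^n$. Those of a general grouplike series can grow arbitrarily fast.

**Both signs are necessary in Theorem C.** All laws on $(0,\infty)$ have the same sign law.

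**The sign $0$ must be recorded when atoms are allowed.** Let $a_1$ be the exponential law with mean $1$, and let $b_1$ be the reflection of the exponential law with mean $2$. Let $a_2(k)=2^{-k-1}$ for $k\ge0$ and $b_2(-k)=2^{-k}$ for $k\ge1$. In both coordinates $ab=\frac13a+\frac23b$. So the span of $1$ and the powers of $a$ and of $b$ is a $P$-stable algebra on which the two masses agree. The walks with steps $\frac12(a_j+b_j)$ therefore give the same law to $(\mathbf 1_{W_n\ge0})_n$, although they are not dilates of each other.

**What is not proved.** When $\int x^+d\mu_1=\int x^-d\mu_1=\infty$, uniqueness is established here only within the class of bounded even densities. I do not know whether it holds in general.

## References

- [AS] F. Ardila, M. Sanchez, *Valuations and the Hopf monoid of generalized permutahedra*, arXiv:2010.11178.
- [BMS] M. Braverman, C. Mallows, L. Shepp, *Characterization of probability law by absolute moments of its partial sums*, Theory Probab. Appl. 40 (1995).
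- [CD] L. Chaumont, R. Doney, *On distributions determined by their upward, space-time Wiener–Hopf factor*, arXiv:1702.00067.
- [Ea] N. Early, *Canonical bases for permutohedral plates*, arXiv:1712.08520.
- [Fe] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed., Wiley, 1971.
- [FMNT] L. Foissy, F. Menous, J.-C. Novelli, J.-Y. Thibon, *Quadri-algebras, preLie algebras, and the Catalan family of Lie idempotents*, arXiv:2005.08888. See also *Tree expansions of some Lie idempotents*, arXiv:2307.03001.
- [GKLLRT] I. Gelfand, D. Krob, A. Lascoux, B. Leclerc, V. Retakh, J.-Y. Thibon, *Noncommutative symmetric functions*, Adv. Math. 112 (1995), 218–348.
- [Kw] M. Kwaśnicki, *Random walks are determined by their trace on the positive half-line*, Ann. Henri Lebesgue 3 (2020); arXiv:1902.08481.
- [MNT] F. Menous, J.-C. Novelli, J.-Y. Thibon, *Mould calculus, polyhedral cones, and characters of combinatorial Hopf algebras*, arXiv:1109.1634.
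- [MR] C. Malvenuto, C. Reutenauer, *Duality between quasi-symmetric functions and the Solomon descent algebra*, J. Algebra 177 (1995), 967–982.
- [NO] W. Norledge, A. Ocneanu, *Hopf monoids, permutohedral cones, and generalized retarded functions*, arXiv:1911.11736.
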